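# Coherent States Describe the Tavis–Cummings Ground State to Within a Bounded Number of Quanta

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of the Tavis–Cummings model is compared with the optimal product of coherent states, for any number of atoms with arbitrary couplings and arbitrary positive frequencies. It is proved that the two mean photon numbers never differ by more than 100. The populations and the dipole–field correlations obey similar bounds, summed over all atoms. The constants are absolute, so they hold on the separatrix, at arbitrarily strong coupling, and for any amount of disorder. The resulting error per atom, of order $1/N$, is optimal, and positivity of the frequencies cannot be dropped. The matter–field entanglement entropy is determined up to a bounded error, and the fidelity of the projected coherent state is bounded independently of $N$.

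## I. Introduction

Two-level atoms coupled to one radiation mode, as introduced by Dicke [1], provide the basic example of a collective transition in quantum optics. Tavis and Cummings (TC) solved the rotating-wave version for identical atoms [2]. Hepp and Lieb proved that it has a superradiant phase, whose thermodynamics is given exactly by a classical field [3].

For finite $N$, Castaños *et al.* [4] used a product of coherent states as a trial ground state. Comparing with numerical diagonalization, they found that it reproduces the photon number, the populations and the entanglement entropy, though not the photon fluctuations. A sequel [5] projected the state onto the conserved excitation number. It also observed that the rounded classical value of that number stays within one unit of the exact one. The level crossings at which this number changes were studied in Refs. [6,7].

For atoms that are not identical the problem no longer reduces to a single collective spin. The variational state is still available [8], and leading finite-size corrections have been computed from the Bethe ansatz when the couplings are equal [9].

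Rigorous control has been weaker than these calculations suggest. Coherent-state inequalities fix the ground energy to within one photon energy [3], but an energy error of order one limits the error in extensive observables only to order $\sqrt N$. Unanyan, Fleischhauer and Vitanov recently obtained square-root bounds of this kind for the Rabi model [10]. With counter-rotating terms no bounded error is possible, since the critical photon number grows as $N^{1/3}$ [11]. We know of no published $N$-independent bound on the error of the TC observables through the transition.

In this contribution we prove such a bound, with constants that depend on no parameter of the model (Theorem 1). Neither permutation symmetry nor integrability is used. We then determine the entanglement entropy (Theorem 2) and bound the fidelity of the projected state (Theorem 3).

Several tools are standard: sums of squares as energy bounds [12], the ground-state commutator inequality [13], Stein's method [14], and the Bochner method for spectral gaps [15]. The new steps are an exact gap equation at the true photon number and an estimate of its correction term over all scales of atomic frequency.

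## II. Semiclassical Analysis

### A. Energy Surface and Critical Points

We consider

$$
H=\omega a^\dagger a+\sum_{i=1}^N\varepsilon_i n_i-\sum_{i=1}^N g_i\,(a^\dagger\sigma_i+a\sigma_i^\dagger),\qquad n_i=\sigma_i^\dagger\sigma_i, \tag{1}
$$

where $\sigma_i$ lowers atom $i$. The numbers $\omega,\varepsilon_i,g_i$ are positive and otherwise arbitrary; phases of the couplings can be absorbed in the $\sigma_i$. We write $\varepsilon_-=\min_i\varepsilon_i$.

The constant of motion is $\hat M=a^\dagger a+K$, with $K=\sum_i n_i$. Up to an additive constant and normalization, Ref. [4] treats $\omega=1$, $\varepsilon_i=\omega_A$, $g_i=\gamma/\sqrt N$, and labels the sectors by $\lambda=M-N/2$.

For a field intensity $s\ge0$ define

$$
R_i=\sqrt{\varepsilon_i^2+4g_i^2s},\quad x_i=\frac{\varepsilon_i}{R_i},\quad p_i=\frac{1-x_i}{2},\quad q_i=\frac{1+x_i}{2},\quad \xi_i=\frac{g_i}{R_i},\quad w_i=\frac{g_i^2}{R_i}.
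$$

Thus $p_iq_i=\xi_i^2s$ and $w_i=R_i\xi_i^2$. The atomic index is omitted when no confusion can arise.

The trial state is the field coherent state of amplitude $\sqrt s$, times $\bigotimes_i(\sqrt{q_i}\,|0\rangle+\sqrt{p_i}\,|1\rangle)$. It has $\langle n_i\rangle=p_i$ and $\langle a^\dagger\sigma_i\rangle=\xi_is$. Its energy surface satisfies

$$
\mathcal E(s)=\omega s-\sum_iR_ip_i,\qquad \mathcal E'=\omega-\Omega,\qquad s\,\mathcal E''=2W, \tag{2}
$$

where $\Omega=\sum_iw_i$ and $W=\sum_iw_ip_iq_i$.

The surface is strictly convex, with a unique minimum $s_c\ge0$. The minimum is positive exactly when $\sum_ig_i^2/\varepsilon_i>\omega$, and equality here defines the separatrix. A superscript $c$ means evaluation at $s_c$, and $M_c=s_c+\sum_ip_i^c$.

For $u\ge s>0$ we have $1\le R_i(u)/R_i(s)\le\sqrt{u/s}$. Since $\mathcal E''=2\sum_i g_i^4/R_i^3$ and $\Omega(s_c)\le\omega$, it follows that

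$$
(s/u)^{3/2}\,\mathcal E''(s)\le\mathcal E''(u)\le\mathcal E''(s),\qquad\qquad \Omega(s)\le\sqrt2\,\omega\quad\text{if } s\ge s_c/2. \tag{3}
$$

### B. The Hamiltonian around the Trial State

Introduce

$$
A_i=q_i\sigma_i-\xi_i\,a\,(1-n_i),\qquad D_i=p_i\sigma_i-\xi_i\,a\,n_i .
$$

They satisfy

$$
\sigma_i=\xi_ia+A_i+D_i,\qquad [H,\sigma_i]=-\varepsilon_i\sigma_i+g_ia(1-2n_i)=R_i(D_i-A_i). \tag{4}
$$

Direct multiplication gives

$$
R\,(A^\dagger A+DD^\dagger)=\varepsilon n-g(a^\dagger\sigma+a\sigma^\dagger)+w(a^\dagger a+n)+Rp^2 .
$$

Summing over the atoms, we obtain for every $s\ge0$ the identity

$$
H=\mathcal E(s)+\mathcal E'(s)(a^\dagger a-s)+\sum_iR_i\,(A_i^\dagger A_i+D_iD_i^\dagger)-\sum_iw_in_i . \tag{5}
$$

At $s=s_c$ this recovers the known bracket $\mathcal E(s_c)-\omega\le E_0\le\mathcal E(s_c)$ for the ground energy $E_0$.

## III. Quantum Analysis

### A. Ground State Inequalities

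Let $\psi$ be a normalized ground state with excitation number $M$. Each sector is finite dimensional, so no domain questions arise. By the Perron–Frobenius theorem $\psi$ can be chosen with positive components in the occupation basis of its sector. Set

$$
\nu=\langle a^\dagger a\rangle,\quad P_i=\langle n_i\rangle,\quad c_i=\langle a^\dagger\sigma_i\rangle,\quad \Gamma_i=\langle a^\dagger a\,n_i\rangle,\quad \alpha_i=\|A_i\psi\|^2,\quad \beta_i=\|D_i^\dagger\psi\|^2 .
$$

For real operators define

$$
(U,V)=\langle U^\dagger(H-E_0)V\rangle=\langle U^\dagger[H,V]\rangle,\qquad |U|^2=(U,U).
$$

This form is symmetric and positive semidefinite. Moreover $|U|^2\le|U|^2+|U^\dagger|^2=\langle[U^\dagger,[H,U]]\rangle$. Using Eq. (4) and $[H,a]=-\omega a+\sum_ig_i\sigma_i$, this becomes

$$
\Big|ua+\sum_iu_i\sigma_i\Big|^2\le\omega u^2-2u\sum_ig_iu_i(1-2P_i)+\sum_iu_i^2\big[\varepsilon_i(1-2P_i)+2g_ic_i\big]. \tag{6}
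$$

Next, $0\le|\sigma_i|^2=g_ic_i-\varepsilon_iP_i$ and $0\le c_i\le\sqrt{\nu P_i}$. Hence $P_i\le g_i^2\nu/\varepsilon_i^2$ and $c_i\le g_i\nu/\varepsilon_i$.

Put $z=g^2s/\varepsilon^2$, so that $pq=x^2z=z/(1+4z)$. Because $\min(1,z)\le5z/(1+4z)$, for every $s\ge\nu$ we have

$$
P\le5pq,\qquad x^2P\le pq,\qquad \xi c\le\sqrt5\,pq,\qquad x\xi c\le pq . \tag{7}
$$

These inequalities give a first, rough estimate:

$$
s_c\le2\max(\nu,11). \tag{8}
$$

To prove it, let $s=\max(\nu,11)$ and suppose that $r=s_c/s>1$. Then $\mathcal E'(s)(\nu-s)\ge0$, and Eqs. (5) and (7) give $\mathcal E(s_c)\ge E_0\ge\mathcal E(s)-5W(s)$. By Eqs. (2) and (3),

$$
\tfrac52\,s\,\mathcal E''(s)\ \ge\ \int_s^{s_c}(u-s)\,\mathcal E''(u)\,du\ \ge\ 2s^2\mathcal E''(s)\,\big(r^{1/2}+r^{-1/2}-2\big).
$$

Thus $r^{1/2}+r^{-1/2}-2\le5/44$, which forces $r<2$.

### B. The Exact Gap Equation

In the rest of this section all semiclassical quantities are evaluated at the exact photon number, $s=\nu$. The term linear in $a^\dagger a-s$ in Eq. (5) then has zero mean. Since $E_0\le\mathcal E(\nu)$,

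$$
\sum_iR_i(\alpha_i+\beta_i)\le\sum_iw_iP_i\le\min(5W,\Omega). \tag{9}
$$

For each atom, three quantities are linear in $P$, $\Gamma$ and $c$:

$$
\begin{aligned}
\alpha&=q^2P+\xi^2(\nu-\Gamma)-2q\xi c,\\
\tilde\beta\equiv\beta-\xi^2P&=p^2(1-P)+\xi^2\Gamma-2p\xi c,\\
\rho\equiv\xi\,(a,\sigma)/R&=\xi^2(\nu-2\Gamma)-x\xi c .
\end{aligned}
$$

Using $\xi^2\nu=pq$, they can be inverted:

$$
P-p=(2-x)\alpha-(2+x)\tilde\beta-2\rho,\qquad \xi c-pq=-2p^2\alpha-2q^2\tilde\beta-x\rho . \tag{10}
$$

Multiply the second relation by $R_i$ and sum over $i$. Since $(a,a)=\sum_ig_ic_i-\omega\nu$, the result is

$$
\nu\,\mathcal E'(\nu)=-(a,B)+2\sum_iw_iq_i^2P_i-2\sum_iR_i(p_i^2\alpha_i+q_i^2\beta_i), \tag{11}
$$

where $B=a+\sum_ix_i\xi_i\sigma_i$.

This is the exact form of the semiclassical equation $s\,\mathcal E'(s)=0$. By Eq. (9), the last two terms together have modulus at most $10W$.

It remains to bound $(a,B)$ by a multiple of $W$. Equation (6) gives

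$$
|B|^2\le\mathcal E'(\nu)+\sum_iw_i\big[1-2x+x^3+2x(2-x^2)P+2x^2\xi c\big]_i\le\mathcal E'(\nu)+15W. \tag{12}
$$

Here we used $1-2x+x^3\le1-x^2=4pq$. We also used $xP\le\sqrt5\,pq$ and $x^2\xi c\le pq$, which follow from Eq. (7).

For $a$ itself, Eq. (6) gives only $|a|^2\le\omega$. This is too weak near the separatrix, where $W$ is small, so we now improve it.

### C. Collective Fluctuations

For any set $I$ of atoms and real numbers $f_i$,

$$
\Big\|\sum_If_i(D_i\pm A_i)\psi\Big\|\le\Big(\sum_I\frac{f_i^2}{R_i}\Big)^{1/2}\Big(2\sum_IR_i(\alpha_i+\beta_i)\Big)^{1/2}+2\Big(\sum_If_i^2p_iq_i\Big)^{1/2}. \tag{13}
$$

To see this, put $A_f=\sum_If_iA_i$ and $D_f=\sum_If_iD_i$. The triangle and Cauchy–Schwarz inequalities bound $\|A_f\psi\|+\|D_f^\dagger\psi\|$ by the first term on the right. Furthermore,

$$
[D_f^\dagger,D_f]=\sum_If_i^2\big[p_i^2(2n_i-1)+p_i\xi_i(a^\dagger\sigma_i+a\sigma_i^\dagger)\big]-\Big(\sum_If_i\xi_in_i\Big)^2 .
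$$

The last term is nonpositive. By Eq. (7) and $p\le\frac12\le q$, each bracket has mean at most $(1+\sqrt5)pq\le4pq$. Thus $\|D_f\psi\|^2\le\|D_f^\dagger\psi\|^2+4\sum_If_i^2p_iq_i$, which proves Eq. (13).

Now group the atoms into frequency shells $I_k=\{i:4^k\le\varepsilon_i/\varepsilon_-<4^{k+1}\}$, with $k\ge0$. Define

$$
X_k=\sum_{I_k}x_i\xi_i\sigma_i,\qquad m_k=\sum_{I_k}x_i\xi_i^2,\qquad Y_k=X_k-m_ka,
$$

$$
b_k^2=\sum_{I_k}\big[2R_i(\alpha_i+\beta_i)+4w_ip_iq_i\big].
$$

Equation (9) gives $\sum_kb_k^2\le14W$. By Eq. (4),

$$
Y_k=\sum_{I_k}x_i\xi_i(D_i+A_i),\qquad [H,X_k]=\sum_{I_k}x_ig_i(D_i-A_i).
$$

For $f=x\xi$ one has $f^2/R\le x\xi^2/\varepsilon$ and $f^2\le w/\varepsilon$. For $f=xg$ one has $f^2/R=\varepsilon x\xi^2$ and $f^2\le\varepsilon w$. Equation (13) and the Cauchy–Schwarz inequality therefore give

$$
\|Y_k\psi\|\le\frac{\sqrt{1+m_k}\;b_k}{2^k\sqrt{\varepsilon_-}},\qquad \|[H,X_k]\psi\|\le2^{k+1}\sqrt{\varepsilon_-}\,\sqrt{1+m_k}\;b_k . \tag{14}
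$$

The product of these norms is under control when the commutator acts on the shell of lower frequency. We therefore add the shells from the top down.

Let $T_l=\sum_{k\ge l}Y_k$ and $d_l=\sum_{k\ge l}m_k$. Equation (14) implies

$$
|(T_l+T_{l+1},X_l)|\le(1+d_l)\,z_l,\qquad z_l=2b_l\Big(b_l+2\sum_{k>l}2^{l-k}b_k\Big),
$$

and $Z\equiv\sum_lz_l\le6\sum_kb_k^2\le84W$. By symmetry of the form,

$$
|T_l|^2-|T_{l+1}|^2=(T_l+T_{l+1},\,X_l-m_la)\le(1+d_l)z_l+m_l|a|\,\big(|T_l|+|T_{l+1}|\big). \tag{15}
$$

Suppose that $|a|>0$. We claim that

$$
|T_l|\le\big(d_l+\tfrac12\big)|a|+\frac2{|a|}\sum_{k\ge l}z_k . \tag{16}
$$

This holds for large $l$, where $T_l=0$. Assume it for $l+1$. If $|T_l|\le(d_l+\frac12)|a|$, there is nothing to prove. Otherwise $|T_l|+|T_{l+1}|\ge\frac12(1+d_l)|a|$, and dividing Eq. (15) by this sum gives

$$
|T_l|\le|T_{l+1}|+m_l|a|+2z_l/|a| .
$$

This completes the induction.

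Since $B=(1+d_0)a+T_0$, we have $(1+d_0)|a|\le|B|+|T_0|$. Inserting Eq. (16), the possibly large number $d_0$ cancels:

$$
|a|^2\le2|a||B|+4Z .
$$

This is also true when $|a|=0$. With $t=|a||B|$ it gives $t^2\le2t|B|^2+4Z|B|^2$. So either $t\le4|B|^2$ or $t^2\le8Z|B|^2$, and in both cases

$$
|(a,B)|\le t\le4|B|^2+Z/2 .
$$

Combining this with Eqs. (11) and (12), and using $2W=\nu\mathcal E''(\nu)$, we arrive at

$$
\nu\,|\mathcal E'(\nu)|\le4\,\mathcal E'(\nu)+56\,\nu\,\mathcal E''(\nu). \tag{17}
$$

## IV. Semiclassical versus Quantum Results

### A. Field and Matter Observables

**Theorem 1.** *For every $N\ge1$ and all positive $\omega,\varepsilon_i,g_i$, every ground state of the Hamiltonian (1) satisfies*

$$
|\langle a^\dagger a\rangle-s_c|\le100,
$$

$$
\sum_i\varepsilon_i\,|\langle n_i\rangle-p_i^c|\le150\,\omega,\qquad \sum_ig_i\,|\langle a^\dagger\sigma_i\rangle-\xi_i^cs_c|\le150\,\omega .
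$$

*In particular, every sector that contains a ground state obeys $|M-M_c|\le100+150\,\omega/\varepsilon_-$.*

*Proof.* The observables commute with $\hat M$, so it suffices to treat ground states of definite $M$.

*Case $\nu\ge11$.* If $\nu\ge s_c$, Eq. (17) gives $\mathcal E'(\nu)\le88\,\mathcal E''(\nu)$. Equation (3) gives $\mathcal E'(\nu)\ge(\nu-s_c)\mathcal E''(\nu)$. Hence $\nu-s_c\le88$.

If $\nu<s_c$, Eq. (17) gives $|\mathcal E'(\nu)|\le56\,\mathcal E''(\nu)$. Here $r=s_c/\nu\le2$ by Eq. (8), so

$$
|\mathcal E'(\nu)|\ge\mathcal E''(\nu)\int_\nu^{s_c}\Big(\frac\nu u\Big)^{3/2}du=\frac{2(s_c-\nu)}{r+\sqrt r}\,\mathcal E''(\nu)\ge\frac{2(s_c-\nu)}{2+\sqrt2}\,\mathcal E''(\nu).
$$

In both situations $|\nu-s_c|\le96$.

By Eqs. (3) and (8), $\Omega\le\sqrt2\,\omega$ on the whole interval between $\nu$ and $s_c$. At $s=\nu$ one has $\varepsilon(1-2P)+2gc\le\varepsilon+2g\sqrt\nu\le\sqrt2R$. With suitable signs, Eq. (6) then yields

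$$
\sum_ix_i\xi_i|(a,\sigma_i)|\le|a|\,\Big|\sum_i\pm x_i\xi_i\sigma_i\Big|\le\big(\sqrt2\,\omega\Omega\big)^{1/2}\le\sqrt2\,\omega .
$$

Inserting this and Eq. (9) into Eq. (10) gives

$$
\sum_i\varepsilon_i|P_i-p_i(\nu)|\le8\sqrt2\,\omega,\qquad \sum_ig_i|c_i-\xi_i(\nu)\nu|\le5\sqrt2\,\omega .
$$

The $s$-derivatives of $\varepsilon p$ and $g\xi s$ are $x^2w$ and $(1-2pq)w$, and both lie in $[0,w]$. Passing from $\nu$ to $s_c$ thus adds at most $96\sqrt2\,\omega$ to each sum. Finally, $104\sqrt2<150$.

*Case $\nu<11$.* Now $s_c\le22$, which settles the photon number. Equations (7) and (3) at $s=11$ give $\sum_i\varepsilon_iP_i\le55\sqrt2\,\omega$ and $\sum_ig_ic_i\le11\sqrt{10}\,\omega$.

Since $\varepsilon p\le ws$ and $g\xi s=ws$, the corresponding semiclassical sums are at most $22\,\omega$. All terms are nonnegative, so both bounds follow. ∎

For the identical atoms of Ref. [4], with $\gamma^2\ge\omega_A>0$, the theorem reads

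$$
\Big|\frac{\langle a^\dagger a\rangle}N-\frac{\gamma^4-\omega_A^2}{4\gamma^2}\Big|\le\frac{100}N,\qquad \Big|\frac{\langle J_z\rangle}N+\frac{\omega_A}{2\gamma^2}\Big|\le\frac{150}{\omega_AN}.
$$

In this region $dM_c/d(\gamma^2)\ge N/4$. At fixed $\omega_A$, every ground-state level crossing is therefore located in $\gamma^2$ to within $O(1/N)$.

### B. Optimality and the South Pole

The error cannot tend to zero. At $s=0$, Eq. (5) shows that $H\ge0$ on the separatrix. There the state

$$
\Big(a^\dagger+\sum_i\frac{g_i}{\varepsilon_i}\sigma_i^\dagger\Big)|0\rangle
$$

has zero energy, so it is a ground state. Its photon number is $(1+\sum_ig_i^2/\varepsilon_i^2)^{-1}$, whereas $s_c=0$. For identical resonant atoms this equals $1/2$ for every $N$, and it approaches 1 as $\varepsilon_-/\omega\to\infty$. The best constant in the first bound of Theorem 1 thus lies between 1 and 100.

The theorem also cannot be extended to all negative frequencies. Take $\varepsilon_i=-\omega$ and $g_i^2=\omega^2/N$. This point lies on the boundary of the South Pole region of Ref. [4] and has $s_c=0$.

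Let $h=\langle N-K\rangle$ and $J_-=\sum_i\sigma_i$. Then $\|J_+\psi\|^2\le Nh$ and $\|J_-\psi\|^2\le N(h+1)$. Bounding $\langle a^\dagger J_-\rangle$ by Cauchy–Schwarz in both orders gives

$$
\frac{E_0}\omega+N+1\ge\max\Big\{(\sqrt{\nu+1}-\sqrt h)^2,\ (\sqrt{h+1}-\sqrt\nu)^2\Big\}\ge(\sqrt{\nu+1}-\sqrt\nu)^2 .
$$

For $0<y<1$ and $j=N/2$, consider the trial state $\sum_{k\le N}y^k|k\rangle\otimes|j,j-k\rangle$. After normalization its energy is $-N\omega-2\omega y/(1+y)+o(1)$. Letting $N\to\infty$ and then $y\to1$ shows that the left side above tends to zero. Hence $\nu\to\infty$.

### C. Entanglement

For a ground state of definite $M$, the reduced state of the field is diagonal in photon number. The matter–field entanglement entropy $S_E$ is therefore the Shannon entropy of $K$. Reference [4] compares it with the Shannon entropy $S_c$ of $K$ in the trial state. Let $V=\sum_ip_i^cq_i^c$.

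**Theorem 2.** *There is a constant $C$, depending only on $\omega/\varepsilon_-$, such that*

$$
\big|S_E-\tfrac12\ln(1+V)\big|\le C,\qquad |S_E-S_c|\le C,\qquad \big\langle|a^\dagger a-s_c|\big\rangle\le C\sqrt{1+V}.
$$

*Proof.* Take $s=s_c$, put $v=\sqrt{1+V}$ and $\delta=a^\dagger a-s_c$, and let $C$ change from line to line. Equation (5) gives $\sum_i\alpha_i\le C$, and $\sum_i\xi_i^2\le\omega/\varepsilon_-$. Theorem 1 gives $|M-M_c|\le C$ and $\langle K\rangle+\nu\sum_i\xi_i^2\le Cv^2$.

Label the basis by the set $S$ of excited atoms. For $i\notin S$ define

$$
j_i^+(S)=\xi_i^2(M-|S|)\,\psi(S)^2,\qquad j_i^-(S)=q_i^2\,\psi(S\cup i)^2 .
$$

Then $\sum_{i,S}\big(\sqrt{j_i^+}-\sqrt{j_i^-}\big)^2=\sum_i\alpha_i\le C$ and $\sum_{i,S}(j_i^++j_i^-)\le Cv^2$. By Cauchy–Schwarz,

$$
\sum_{i,S}|j_i^+(S)-j_i^-(S)|\le Cv . \tag{18}
$$

For $|f_i|\le1$, let $F=\sum_if_i(n_i-p_i)$, and let $\phi$ be $F/v$ truncated to $[-1,1]$. Multiply $j_i^--j_i^+$ by $f_i\phi(S)/q_i$ and sum over $i$ and $S$. Flipping one atom changes $\phi$ by at most $1/v$, and $\xi_i^2a^\dagger a=p_iq_i+\xi_i^2\delta$. Hence

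$$
\big|\langle\phi F\rangle-\langle\phi\,\delta\,Q\rangle\big|\le Cv,\qquad Q=\sum_i\frac{f_i\xi_i^2}{q_i}(1-n_i),\qquad |Q|\le C .
$$

First take all $f_i=1$. Then $Q\ge0$ and $\delta=M-M_c-F$, so $\phi\,\delta\,Q\le C$. Since $|F|\le\phi F+v$, we obtain $\langle|F|\rangle\le Cv$, and then $\langle|\delta|\rangle\le Cv$. Returning to general $f$ now gives

$$
\langle|F|\rangle\le Cv . \tag{19}
$$

Let $\mu_k$ be the probability that $K=k$, and put $\Lambda=\sum_ip_iq_i^2\ge V/2$. By Eq. (19) and the bound on $\delta$, both $\sum_iq_i^2n_i$ and $a^\dagger a\sum_i\xi_i^2(1-n_i)$ have mean absolute deviation from $\Lambda$ at most $Cv$. Grouping the terms of Eq. (18) by $|S|$ therefore gives

$$
\Lambda\sum_{k\ge0}|\mu_{k+1}-\mu_k|\le Cv .
$$

Together with $\mu_k\le1$, this implies $\max_k\mu_k\le C/v$. Hence $S_E\ge\ln v-C$.

For the upper bound, let $\bar k=\sum_ip_i$. Gibbs' inequality with weights $e^{-|k-\bar k|/v}$ gives

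$$
S_E\le\frac{\langle|K-\bar k|\rangle}{v}+\ln(2+2v)\le\ln v+C .
$$

In the trial state $K$ is a sum of independent Bernoulli variables with variance $V$. Its characteristic function has modulus at most $e^{-V(1-\cos\theta)}$, so its probabilities are also at most $C/v$. The same two bounds therefore apply to $S_c$. ∎

This agrees with the strong-coupling entropy and sub-Poissonian statistics reported in Ref. [6]. It also accounts for the failure of the photon fluctuations in Ref. [4]. For large $V$ the exact distribution has width of order $\sqrt V$, whereas the coherent field has width $\sqrt{s_c}$. For identical atoms $s_c/V=\gamma^2$.

### D. Fidelity

Again take $s=s_c$. Let $\Phi_M$ be the normalized state in sector $M$ with

$$
\Phi_M(S)\propto\frac{1}{\sqrt{(M-|S|)!}}\prod_{i\in S}\frac{\xi_i}{q_i}.
$$

For $s_c>0$ this is the projection of the trial state onto the sector. For identical atoms it is the state of Ref. [5].

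**Theorem 3.** *Let $\psi$ be a ground state in sector $M$, and let $\bar p=\sum_iw_i^cp_i^c/\omega<\frac12$. Then*

$$
1-|\langle\Phi_M|\psi\rangle|^2\le\frac\omega{\varepsilon_-}\,\min\Big\{1,\ \bar p+150\max_i\frac{g_i^2}{\varepsilon_i^2}\Big\}.
$$

*Proof.* Put $G=\sum_iR_iA_i^\dagger A_i$. In sector $M$, the equations $A_i\Phi=0$ determine every amplitude from $\Phi(\emptyset)$. The kernel of $G$ is therefore spanned by $\Phi_M$.

For $i\ne j$ one has $[A_i,A_j]=0$ and $[A_i,A_j^\dagger]=\xi_i\xi_j(1-n_i)(1-n_j)$. In addition, $(1-n_i)A_i=A_i$ and $A_iA_i^\dagger\ge(q_i^2+\xi_i^2)(1-n_i)$. Thus

$$
G^2\ge\sum_{i\ne j}R_iR_j(A_jA_i)^\dagger A_jA_i+\Big(\sum_ig_iA_i\Big)^\dagger\Big(\sum_ig_iA_i\Big)+\sum_iR_i^2q_i^2A_i^\dagger A_i\ge\varepsilon_-G,
$$

because $Rq^2=(R+\varepsilon)^2/(4R)\ge\varepsilon$.

The gap of $G$ is at least $\varepsilon_-$, so the infidelity is at most $\langle G\rangle/\varepsilon_-$. By Eq. (5), $\langle G\rangle\le\sum_iw_iP_i\le\omega$. Theorem 1 and $w_i/\varepsilon_i\le g_i^2/\varepsilon_i^2$ give the other bound. ∎

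For resonant atoms with any couplings of order $N^{-1/2}$, the fidelity is thus at least $\frac12-O(1/N)$. Its large-$N$ lower bound tends to one as the separatrix is approached.

## V. Conclusions

The agreement between coherent states and the exact ground state, found numerically in Ref. [4] for identical atoms, has been proved for every TC Hamiltonian with positive frequencies. The photon number is reproduced to within an absolute constant. The atomic and interaction energies are reproduced atom by atom, with a total error of a fixed number of photon energies. The excitation number and the entanglement entropy have errors that depend only on $\omega/\varepsilon_-$.

The order of these errors in $N$ is optimal for the observables of Theorem 1, but the constants have not been optimized. For a few atoms the bounds are much weaker than the numerical agreement, and the one-unit accuracy observed in Ref. [5] is not established here. The fidelity bound is likewise weaker than the values computed there for identical atoms. Finding the best constant in Theorem 1 remains open.
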